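\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sparse potentials on Sidon and $\Lambda(p)$ sets]{Spectral types of Schr\"odinger operators with sparse $H^{-1}$ potentials on Sidon and $\Lambda(p)$ sets}
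\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much sparseness is needed for the $\ell^2$ transition between purely absolutely continuous and purely singular continuous spectrum for potentials $\sum d_nW_n(x-x_n)$ with $H^{-1}$ profiles. The transition was known when $x_n/x_{n+1}\to0$. We prove it whenever the positions form a Sidon set, in particular for all Hadamard lacunary positions. For the absolutely continuous half we obtain an integral criterion on the $\Lambda(p)$ constants of the dyadic pieces of $\{x_n\}$, which allows growth as slow as $e^{c\sqrt n}$. In both results the admissible growth of the $\Lambda(p)$ constants is found exactly.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Sparse potentials consist of bumps separated by increasingly long stretches of free motion. Pearson \cite{Pe} introduced them to obtain explicit examples of singular continuous spectrum. Kiselev--Last--Simon \cite{KLS} considered $V=\sum d_nW(\cdot-x_n)$ with a bounded profile, $d_n\to0$, and
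\begin{equation}\label{super}
x_n/x_{n+1}\to0 .
\end{equation}
They proved that the positive spectrum is purely absolutely continuous if $d\in\ell^2$ and purely singular continuous otherwise; see also \cite{Re1}. Luki\'c--Sukhtaiev--Wang \cite[Theorem 1.12]{LSW} extended this transition to distributional profiles $W_n$ converging in $H^{-1}(\R)$ to a nonzero limit, again under \eqref{super}.

The transition is a nonlinear counterpart of the theorems of Kolmogorov and Zygmund on lacunary series \cite[Chapter V]{Zy}. Those theorems need far less than \eqref{super}, but their proofs often split a series into sparser subseries, which is impossible for a product of transfer matrices. On the unit circle, sparse Verblunsky coefficients were studied by Golinskii \cite{Go} and Simon \cite[Section 12.5]{Si}. For lacunary $\mathrm{SU}(1,1)$ products with ratio $q$, Rup\v ci\'c \cite{Rup} proved almost everywhere convergence for $\ell^2$ data when $q\ge2$, and a converse when $q\ge3$; see Denisov \cite{De} for recent convergence results. For general $L^2$ potentials the a.c.\ spectrum persists \cite{DK}, but it need not be pure \cite{Ki}.

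The purpose of this paper is to replace \eqref{super} by sharp conditions. We work in the following setting.

\begin{hypothesis}\label{hyp}
Let $\Delta>0$ and let $X=\{x_n\}_{n\ge1}$ be increasing, with $x_1>\Delta$ and $x_{n+1}-x_n\to\infty$. Let $W_n$ be real distributions supported in $[-\Delta,\Delta]$ which form a bounded sequence in $H^{-1}(\R)$ with no subsequence converging weakly to zero. Let $d_n\in\R$, $d_n\to0$, and
\[
V(x)=\sum_{n=1}^\infty d_nW_n(x-x_n).
\]
\end{hypothesis}

By \cite{HM} and \cite[Section 3.1]{LSW}, $W_n=S_n'+T_n$, where $S_n,T_n$ are real, supported in $[-\Delta,\Delta]$, and bounded in $L^2$ and $L^1$, respectively. Summing gives $V=\sigma'+\tau$. With $\psi^{[1]}=\psi'-\sigma\psi$, let $H^\alpha$ be the self-adjoint operator on $L^2(0,\infty)$ given by
\[
H^\alpha\psi=-(\psi^{[1]})'-\sigma\psi^{[1]}+(\tau-\sigma^2)\psi,\qquad
\psi(0)\cos\alpha+\psi^{[1]}(0)\sin\alpha=0,
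\]
and let $\mu^\alpha$ be its canonical spectral measure.

We measure sparseness by Rudin's $\Lambda(p)$ constants \cite{Ru}. For $Y\subset\R$ and $p\ge2$, let $K(Y,p)$ be the least number in $[1,\infty]$ such that
\[
\Big\|\sum_{x\in Y}c_xe^{2\pi itx}\Big\|_{L^p([0,1],dt)}\le K(Y,p)\Big(\sum_{x\in Y}|c_x|^2\Big)^{1/2}
\]
for all finitely supported complex $c$. It is nondecreasing in $Y$ and in $p$, and the same inequality holds on every interval of length one. Put
\[
K(p)=K(X,p),\qquad \kappa(p)=\sup_{l\ge1}K(X\cap I_l,p),\qquad I_l=(2^l,2^{l+1}].
\]

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} and
\begin{equation}\label{sidon}
\liminf_{p\to\infty}K(p)/\sqrt p<\infty .
\end{equation}
Then for every $\alpha\in[0,\pi)$ we have $\spec_{\rm ess}(H^\alpha)=[0,\infty)$, and:

(a) If $\sum d_n^2<\infty$, then $\mu^\alpha$ and Lebesgue measure are mutually absolutely continuous on $(0,\infty)$.

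(b) If $\sum d_n^2=\infty$, then $\mu^\alpha$ is purely singular continuous on $(0,\infty)$.
\end{theorem}

Moving each point by at most $1$ changes $\Lambda(p)$ constants by at most a factor $e^{2\pi}$, as one sees by expanding the exponential. By theorems of Rudin and Pisier (see \cite{Ru,Pi}), $K(p)=O(\sqrt p)$ therefore holds exactly when $\{\lfloor x_n\rfloor\}$ is a Sidon set. In particular, Theorem \ref{main} applies if
\begin{equation}\label{had}
\liminf_{n\to\infty}x_{n+1}/x_n>1,
\end{equation}
and if $X$ is a finite union of such sequences. It thus contains \cite[Theorem 1.12]{LSW}. It also covers, for example, the Kronig--Penney potentials $\sum d_n\delta(x-q^n)$ for every $q>1$.

The two halves of Theorem \ref{main} follow from more general statements.

\begin{theorem}\label{thmac}
Assume Hypothesis \ref{hyp} and
\begin{equation}\label{osgood}
\int_2^\infty\frac{dp}{\kappa(p)^2}=\infty .
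\end{equation}
If $\sum d_n^2<\infty$, then for every $\alpha$, $\mu^\alpha$ and Lebesgue measure are mutually absolutely continuous on $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thmsc}
Assume Hypothesis \ref{hyp} and let $\alpha\in[0,\pi)$.

(i) If $\kappa(p)<\infty$ for some $p>8$ and $\sum d_n^2=\infty$, then $\spec_{\rm ac}(H^\alpha)=\emptyset$.

(ii) If $\limsup n^{-1}\log x_n>0$, then $H^\alpha$ has no positive eigenvalues.
\end{theorem}

\begin{example}\label{ex}
Let $X=\{4^i+2^j: i\ge i_0,\ i\le j<2i\}$. Each dyadic piece is a translate of a set of powers of $2$, so $\kappa(p)=O(\sqrt p)$. Hence all $\ell^2$ couplings give purely a.c.\ spectrum on $(0,\infty)$, although $\log x_n\asymp\sqrt n$.
\end{example}

Neither \eqref{sidon} nor \eqref{osgood} can be relaxed at all as a growth condition.

\begin{theorem}\label{sharp}
Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing.

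(i) The conclusion of Theorem \ref{main} holds for all potentials in Hypothesis \ref{hyp} with $K(p)=O(\omega(p))$ if and only if $\liminf\omega(p)/\sqrt p<\infty$.

(ii) The conclusion of Theorem \ref{thmac} holds for all potentials in Hypothesis \ref{hyp} with $d\in\ell^2$ and $\kappa(p)=O(\omega(p))$ if and only if $\int_1^\infty\omega(p)^{-2}dp=\infty$.
\end{theorem}

There are also obstructions which apply to each individual sequence.

\begin{proposition}\label{obst}
Let $\Delta,X$ be as in Hypothesis \ref{hyp} and fix $\alpha$.

(i) If $\log x_n=o(n)$, there are $W_n,d_n$ as in Hypothesis \ref{hyp} for which $H^\alpha$ has a positive eigenvalue. If $\log x_n=O(\sqrt n/\log n)$, one can take $d\in\ell^2$.

(ii) If $X$ contains arbitrarily long arithmetic progressions and $W_n=\delta$, there is $d\notin\ell^2$ with $d_n\to0$ and $\spec_{\rm ac}(H^\alpha)=[0,\infty)$.
\end{proposition}

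By (i), the full transition requires exponential growth along a subsequence, and the exponent $1/2$ in Example \ref{ex} is optimal. Moreover, for any positive $\eta_n\to0$, the sequence $x_{n+1}=(1+\eta_n)x_n+n$ has $\log x_n=o(n)$. So \eqref{had} cannot be replaced by any condition $x_{n+1}/x_n\ge1+\eta_n$ with $\eta_n\to0$. By (ii), no lower bound on the size of $x_n$ alone implies the transition.

\begin{remark}
Theorem \ref{sharp} concerns classes of sequences. We do not claim that \eqref{sidon} or \eqref{osgood} is necessary for each individual $X$, or that the exponent $8$ in Theorem \ref{thmsc} is optimal.
\end{remark}

The proofs in \cite{KLS,LSW} integrate by parts in the Pr\"ufer phase one bump at a time. We use instead a nonlinear version of Rudin's inequality, Theorem \ref{rudin}. Within one interval $I_l$, we control transfer matrices by their second order expansion, following the principle of Lyons' rough path theory \cite{Ly} and using the bisection of Christ--Kiselev \cite{CK}; compare \cite{OS}. Different intervals are combined through the hyperbolic derivative of a Weyl function. This step is in the spirit of the square function estimates of Chang--Wilson--Wolff \cite{CWW} and Gonz\'alez--Nicolau \cite{GN}. Under \eqref{osgood} the resulting bounds are in general too weak for the $L^p$ criterion of Last--Simon \cite{LS}, and we finish with a stopping time argument.

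\section{Transfer matrices of distributional sparse potentials}

Hypothesis \ref{hyp} is assumed throughout. Let $T(E;x',x)$ be the transfer matrix for $(\psi^{[1]},\psi)^\top$ from $x$ to $x'$, and let $T(E;x)=T(E;x,0)$. We use three facts from \cite{LSW}.
\begin{enumerate}
\item[(F1)] $\spec_{\rm ess}(H^\alpha)=[0,\infty)$ \cite[Lemma 1.7]{LSW}.
\item[(F2)] $\mu^\alpha_{\rm ac}$ is equivalent to Lebesgue measure restricted to the set of $E$ for which $\liminf_{L\to\infty} L^{-1}\int_0^L\|T(E;x)\|^2dx<\infty$. Up to a null set, this is the set where the Dirichlet Weyl function has a boundary value in $\C_+$ \cite[Theorem 1.3, Section 2.4]{LSW}.
\item[(F3)] Let $\phi_E$ be the solution with $(\phi_E^{[1]},\phi_E)(0)=(\cos\alpha,-\sin\alpha)$. Then $f\mapsto\int f\phi_E\,dx$ is an isometry from $L^2(0,\infty)$ to $L^2(\mu^\alpha)$ \cite[Section 2.2]{LSW}.
\end{enumerate}

Fix compact intervals $J,J_1\subset(0,\infty)$ with $J$ in the interior of $J_1$. In this section, constants $C,c>0$ may depend on $J,J_1$ and the profiles, but not on the exponents $p,q$ or on the sets of indices below. Choose $n_0$ so that
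\[
x_n>2,\qquad x_n-x_{n-1}\ge2\Delta+2,\qquad |d_n|\le c_0\qquad(n\ge n_0),
\]
where $c_0$ is a sufficiently small constant. Since $J$ is arbitrary, any estimate proved on $J$ may later be used on $J_1$, after increasing $n_0$.

For a set $B$ of indices, put $\eps_B=(\sum_{n\in B}d_n^2)^{1/2}$ and $K(B,p)=K(\{x_n:n\in B\},p)$. A \emph{block} is a finite set $B$ of consecutive integers $\ge n_0$ with $\eps_B\le1$.

\subsection{Decomposition of transfer matrices}

For a solution $\psi$ at energy $\zeta^2$, $\Re\zeta>0$, write $\psi=u+v$ and $\psi^{[1]}=i\zeta(u-v)$. Then
\begin{equation}\label{uv}
u'=i\zeta u+\sigma v+\frac{\tau-\sigma^2}{2i\zeta}(u+v),\qquad
v'=-i\zeta v+\sigma u-\frac{\tau-\sigma^2}{2i\zeta}(u+v).
\end{equation}
Let $\sigma_3=\diag(1,-1)$. For $n\ge n_0$, write the propagator of \eqref{uv} across $[x_n-\Delta,x_n+\Delta]$ as $e^{i\zeta\Delta\sigma_3}G_n(\zeta)e^{i\zeta\Delta\sigma_3}$. Denote $f^\sharp(\zeta)=\overline{f(\bar\zeta)}$ and $\widehat W(\zeta)=\langle W,e^{2i\zeta\,\cdot}\rangle$.

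\begin{lemma}\label{bump}
The matrix $G_n=\left(\begin{smallmatrix}a_n^\sharp&b_n^\sharp\\ b_n&a_n\end{smallmatrix}\right)$ is analytic and has determinant one. Uniformly on compact subsets of $\{\Re\zeta>0\}$,
\[
a_n=1+\frac{id_n\widehat W_n(0)}{2\zeta}+O(d_n^2),\qquad
b_n=\frac{id_n\widehat W_n(\zeta)}{2\zeta}+O(d_n^2).
\]
\end{lemma}

\begin{proof}
Translate $x_n$ to $0$. Then $G_n$ is the propagator of the system for $(e^{-i\zeta x}u,e^{i\zeta x}v)$. Its coefficient matrix is traceless, has the stated symmetry, and has $L^1$ norm $O(|d_n|)$. The second row of that matrix is
\[
\Big(\Big(\sigma-\frac{\tau-\sigma^2}{2i\zeta}\Big)e^{2i\zeta x},\ -\frac{\tau-\sigma^2}{2i\zeta}\Big).
\]
Take the first Picard iterate and use $\int(\tau-2i\zeta\sigma)e^{2i\zeta x}dx=d_n\widehat W_n(\zeta)$.
\end{proof}

For a finite interval $B$ of integers $\ge n_0$ and $k>0$, define
\[
G_B(k)=\prod_{n\in B}e^{-ikx_n\sigma_3}G_n(k)e^{ikx_n\sigma_3}
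=\begin{pmatrix}\overline{a_B}&\overline{b_B}\\ b_B&a_B\end{pmatrix}\in\mathrm{SU}(1,1),
\]
with larger indices to the left. Let
\[
s_B(k)=\sup_{B'\subset B}\log\|G_{B'}(k)\|,
\]
where $B'$ runs over finite subintervals. This also makes sense for infinite $B$. The propagator across part of one bump is bounded. Hence, if $x_{n_0}-\Delta\le x<x'$ and $B$ indexes the bumps contained in $[x,x']$, then
\begin{equation}\label{TG}
\log\|T(k^2;x',x)\|\le\log\|G_B(k)\|+C,\qquad k\in J .
\end{equation}

Put $\vartheta_n=(2i)^{-1}\log(a_n/a_n^\sharp)=d_n\widehat W_n(0)/(2\zeta)+O(d_n^2)$. For real $k$,
\[
G_n=e^{-i\vartheta_n\sigma_3}P(b_n/a_n),\qquad
P(\gamma)=\frac1{\sqrt{1-|\gamma|^2}}\begin{pmatrix}1&\bar\gamma\\ \gamma&1\end{pmatrix}.
\]
Let $B$ be a block. Moving the diagonal factors to the left shows that $G_B$ is a diagonal unitary matrix times $P_B=\prod_{n\in B}P(\gamma_n)$, where
\begin{equation}\label{gamma}
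\gamma_n=\frac{b_n}{a_n}\exp\Big(2i\zeta x_n-2i\sum_{m\in B,\,m<n}\vartheta_m\Big)
=g_n(\zeta)\,e^{i(2\zeta x_n-D_n/\zeta)}
\end{equation}
and $D_n=\sum_{m\in B,\,m<n}d_m\widehat W_m(0)\in\R$. Since $\eps_B\le1$, the functions $g_n$ are analytic and $O(|d_n|)$ in a fixed neighborhood of $J_1+i[-1,1]$. Their first two derivatives are therefore $O(|d_n|)$ on $J_1$. As $c_0$ is small,
\begin{equation}\label{D}
|D_n-D_m|\le(\min J_1)^2|x_n-x_m|.
\end{equation}
The first and second order terms of $P_B$ are described by
\[
f_B=\sum_{n\in B}\gamma_n,\qquad
A_B=\sum_{m,n\in B,\ m<n}\gamma_n\gamma_m^\sharp+\frac12\sum_{n\in B}\gamma_n\gamma_n^\sharp .
\]
On the real axis, $2\Re A_B=|f_B|^2$. For subblocks of a fixed block we keep the same $\gamma_n$. This differs from \eqref{gamma} only by a common factor which is unimodular on the real axis, and so affects none of the estimates.

Every nonempty block splits, from left to right, as $B=B_-\cup\{n(B)\}\cup B_+$ with $\eps_{B_\pm}^2\le\eps_B^2/2$; we take the least such $n(B)$. Let $\cT_0=\{B\}$, and let $\cT_{m+1}$ consist of the nonempty $B'_\pm$ with $B'\in\cT_m$. Then $\cT_m$ has at most $2^m$ elements. They are disjoint and satisfy $\eps_{B'}^2\le2^{-m}\eps_B^2$. An initial segment of $B$ is a disjoint union of at most one $B'\in\cT_m$ and at most one point $n(B'')$, $B''\in\cT_m$, for each $m$. Every subblock is a difference of two initial segments, so
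\begin{equation}\label{chain}
s_B\le2\sum_{m\ge0}\Big(\max_{B'\in\cT_m}\log\|G_{B'}\|+\max_{B'\in\cT_m}\log\|G_{n(B')}\|\Big).
\end{equation}

\subsection{Auxiliary estimates for exponential sums}

The phases $D_n/k$ in \eqref{gamma} are not bounded in terms of $\eps_B$. We handle them using the curvature of $k\mapsto1/k$. From now on $r\in(2,3]$ is fixed, and constants may depend on it.

\begin{lemma}\label{curve}
Let $B$ be finite, $q\in\mathbb N$, $D_n\in\R$, and $|h_n|+|h_n'|\le c_n$ on $J$. Then
\[
\Big\|\sum_{n\in B}h_n(k)e^{i(2kx_n-D_n/k)}\Big\|_{L^{2q}(J)}\le CK(B,2qr)\|c\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(k)=2kU-D/k$ with $U,D\in\R$. If $|D|\le(\min J)^2|U|$, then $\Phi'$ is monotone and $|\Phi'|\ge|U|$ on $J$. Otherwise $|\Phi''|\ge c|U|$. By van der Corput's lemma, uniformly in $D$,
\[
\Big|\int_Jhe^{i\Phi}dk\Big|\le C(1+|U|)^{-1/2}\sup_J(|h|+|h'|).
\]
Also,
\[
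\int_\R|t|^{-1/2}e^{-|t|}e^{2\pi itU}dt=2\sqrt\pi\,\Re(1-2\pi iU)^{-1/2}\ge c(1+|U|)^{-1/2}.
\]
Expand the $2q$-th power of the norm and apply these two bounds to each term, with $U=\sum_{i=1}^q(x_{n_i}-x_{m_i})$. Since $|h|+|h'|$ is submultiplicative, the result is at most
\[
C\int_\R|t|^{-1/2}e^{-|t|}\Big|\sum_{n\in B}c_ne^{2\pi itx_n}\Big|^{2q}dt .
\]
Apply H\"older's inequality with exponents $r'<2$ and $r$ on each unit interval. This bounds the integral by $CK(B,2qr)^{2q}\|c\|_{\ell^2}^{2q}$.
\end{proof}

The function $A_B$ is essentially the Riesz projection of $|f_B|^2$. A direct use of the M.~Riesz theorem in $L^q$ would lose a factor $q$, which is too much for Theorem \ref{main}. The next lemma avoids this loss.

\begin{lemma}\label{area}
For every block $B$ and integer $q\ge2$,
\[
\|A_B\|_{L^q(J)}\le CK(B,2qr)^2\eps_B^2 .
\]
\end{lemma}

\begin{proof}
Write $K=K(B,2qr)$ and $\eps=\eps_B$. We first show that
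\begin{equation}\label{square}
\Big\|\sum_{B'\in\cT_m}|f_{B'}|^2\Big\|_{L^q(J_1)}\le CK^2\eps^2(q^{-1}+2^{-m}).
\end{equation}
Let $z_{B'}$ be independent standard complex Gaussians. Apply Lemma \ref{curve} to $\sum z_{B'}f_{B'}$ and take expectations. This gives
\[
q!\int_{J_1}\Big(\sum|f_{B'}|^2\Big)^qdk\le(CK)^{2q}\,\mathbb E\Big(\sum\eps_{B'}^2|z_{B'}|^2\Big)^q .
\]
The $l$-th cumulant of $\sum\eps_{B'}^2|z_{B'}|^2$ is $(l-1)!\sum\eps_{B'}^{2l}$. This is at most the $l$-th cumulant of the gamma distribution with shape $2^m$ and scale $2^{-m}\eps^2$. The expectation is therefore at most $(\eps^2+q2^{-m}\eps^2)^q$, and \eqref{square} follows from $q!\ge(q/e)^q$.

For $B'\in\cT_m$ and $\gamma=\gamma_{n(B')}$ we have, on the real axis,
\[
A_{B'}=A_{B'_-}+A_{B'_+}+\tfrac12|\gamma|^2+\gamma\overline{f_{B'_-}}+f_{B'_+}\bar\gamma+f_{B'_+}\overline{f_{B'_-}} .
\]
Choose $m_0$ with $q\le2^{m_0}<2q$ and let $F=\sum_{B'\in\cT_{m_0}}A_{B'}$. Iterating the identity gives
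\[
|A_B-F|\le\sum_{m=1}^{m_0}\sum_{B'\in\cT_m}|f_{B'}|^2+C\eps^2 .
\]
Since $2\Re F=\sum_{B'\in\cT_{m_0}}|f_{B'}|^2$, \eqref{square} yields
\begin{equation}\label{ReF}
\|A_B-F\|_{L^q(J)}\le CK^2\eps^2,\qquad \|\Re F\|_{L^q(J_1)}\le CK^2\eps^2/q .
\end{equation}

Let $\zeta=k+iy$ with $k\in J_1$ and $0<y\le1$. For $m\le n$, \eqref{gamma} and \eqref{D} give $|\gamma_n\gamma_m^\sharp|\le C|d_nd_m|e^{-y(n-m)}$. Hence $|F(\zeta)|\le C\eps^2/y$. Take smooth real cutoffs $\chi$ and $\eta$, with $\chi=1$ on $J$, $\operatorname{supp}\chi\subset J_1$, $\eta=1$ near $0$, and $\operatorname{supp}\eta\subset[0,1)$. Then $\widetilde\chi=(\chi(k)+iy\chi'(k))\eta(y)$ satisfies $|\bar\partial\widetilde\chi|\le Cy$. By Stokes' theorem, for $\Im z<0$,
\[
\Big|\int_\R\frac{\chi F}{k-z}dk\Big|\le2\iint_{\C_+}\frac{|F\,\bar\partial\widetilde\chi|}{|\zeta-z|}dk\,dy\le C\eps^2 .
\]
Thus $\|\Pi_-(\chi F)\|_\infty\le C\eps^2$, where $\Pi_\pm$ are the Riesz projections. Finally,
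\[
\chi F=2\Pi_+(\chi\Re F)+\Pi_-(\chi F)-\overline{\Pi_-(\chi F)},
\]
and $\Pi_+$ has norm at most $Cq$ on $L^q(\R)$. Together with \eqref{ReF}, this proves the lemma.
\end{proof}

\subsection{Second order expansion}

\begin{proposition}\label{short}
There is an absolute constant $c_1>0$ with the following property. For each block $B$ there is a function $\Omega_B\ge0$ on $J$ such that $|f_B|\le2\Omega_B$,
\begin{equation}\label{Om}
\|\Omega_B\|_{L^p(J)}\le CK(B,rp)\eps_B\qquad\text{for even }p\ge4,
\end{equation}
and, wherever $\Omega_B\le c_1$,
\begin{equation}\label{lin}
s_B\le C\Omega_B,\qquad\big||b_B|-|f_B|\big|\le C\Omega_B^3 .
\end{equation}
\end{proposition}

\begin{proof}
Define $\Omega_\emptyset=0$ and, recursively,
\[
\Omega_B^3=|A_B|^{3/2}+\tfrac54\big(\Omega_{B_-}^3+|\gamma_{n(B)}|^3+\Omega_{B_+}^3\big).
\]
Then $|f_B|^2\le2|A_B|\le2\Omega_B^2$. By Lemma \ref{area} and the triangle inequality in $L^{p/3}$,
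\[
\|\Omega_B\|_p^3\le CK(B,rp)^3\sum_m(5/4)^m\sum_{B'\in\cT_m}\eps_{B'}^3 .
\]
The inner sum is at most $2^{-m/2}\eps_B^3$, and $5/4<\sqrt2$. This proves \eqref{Om}.

Write $P_B=I+\mathsf X_B+\mathsf Y_B+\mathsf E_B$, where
\[
\mathsf X_B=\begin{pmatrix}0&\overline{f_B}\\ f_B&0\end{pmatrix},\qquad
\mathsf Y_B=\begin{pmatrix}\overline{A_B}&0\\0&A_B\end{pmatrix}.
\]
We show by induction on $\#B$ that $\|\mathsf E_B\|\le C_0\Omega_B^3$ if $\Omega_B\le c_1$. Here $C_0\ge1$ is chosen below, and $c_1\le1/C_0$ is small.

The matrix $P_B$ is the product of the three factors $P_{B_-}$, $P(\gamma_{n(B)})$, $P_{B_+}$. Write them as $I+\mathsf X_i+\mathsf Y_i+\mathsf E_i$, $i=1,2,3$, and put $(t_1,t_2,t_3)=(\Omega_{B_-},|\gamma_{n(B)}|,\Omega_{B_+})$. Then $t_i\le c_1$ and
\[
\|\mathsf X_i\|\le2t_i,\qquad\|\mathsf Y_i\|\le t_i^2,\qquad\|\mathsf E_i\|\le C_0t_i^3\le t_i^2 .
\]
The last bound is the induction hypothesis for $i=1,3$ and Taylor's formula for $i=2$. Moreover, $\mathsf X_B=\sum\mathsf X_i$ and $\mathsf Y_B=\sum\mathsf Y_i+\sum_{i<j}\mathsf X_j\mathsf X_i$. Multiplying out gives $\|\mathsf E_B\|\le(C_0+C_*)\sum t_i^3$, where $C_*\ge1$ is absolute and independent of $C_0$. The choice $C_0=4C_*$ closes the induction.

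The second bound in \eqref{lin} follows by taking the off-diagonal entry. For $B'\in\cT_m$, both $\Omega_{B'}$ and $|\gamma_{n(B')}|$ are at most $(4/5)^{m/3}\Omega_B$, and $\log\|G_{B'}\|\le C\Omega_{B'}$. So the first bound follows from \eqref{chain}.
\end{proof}

We also need a bound that is useful where $s_B$ is large.

\begin{lemma}\label{Q}
For each block $B$ there is a function $Q_B\ge\min(1,s_B)^2+\eps_B^2$ on $J$ such that:

(i) $\|Q_B\|_{L^p(J)}\le CK(B,12p)^2\eps_B^2$ for even $p\ge4$.

(ii) For each $k\in J$, $B$ can be partitioned into blocks $B'$ with $s_{B'}(k)\le1$ and $\sum s_{B'}(k)\le\frac1{20}+Q_B(k)$.
\end{lemma}

\begin{proof}
Let $N(k)$ be the number of $B'\in\bigcup_m\cT_m$ with $s_{B'}(k)>1$, and put
\[
Q_B=5\min(1,s_B)^2+3N+\eps_B^2 .
\]
If $s_B(k)\le1$, the trivial partition works, since $s\le\frac1{20}+5s^2$. Otherwise keep splitting every block with $s_{B'}(k)>1$. Single indices have $s\le1$, so the process stops, with at most $1+2N\le3N$ pieces. This proves (ii).

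Let $a=K(B,12p)\eps_B$. By Proposition \ref{short}, $\min(1,s_{B'})\le C\Omega_{B'}$. Using \eqref{Om} with $r=3$ and exponent $4p$, we get $\|\min(1,s_B)^2\|_p\le Ca^2$ and
\[
\|N\|_p\le\sum_m\sum_{B'\in\cT_m}\|\min(1,s_{B'})\|_{4p}^4\le C\sum_{m\ge0}2^m\min(1,a^44^{-m})\le Ca^2 .\qedhere
\]
\end{proof}

\subsection{A nonlinear Rudin inequality via Weyl solutions}

The goal of this subsection is the following estimate.

\begin{theorem}\label{rudin}
Let $B$ be a finite or infinite interval of integers $\ge n_0$ with $\eps_B\le1$. For every even $p\ge4$ with $\kappa(24p)<\infty$,
\[
\|s_B\|_{L^p(J)}\le C\big(\sqrt p\,a+a^2\big),\qquad a=\kappa(24p)\,\eps_B .
\]
\end{theorem}

By monotone convergence we may assume that $B$ is finite. Let $\zeta=k+iy$, $k\in J_1$, $0\le y\le1$. Consider right-continuous solutions $\Psi=(u,v)^\top$ on $[0,\infty)$ of
\[
\Psi'=i\zeta\sigma_3\Psi,\qquad\Psi(x_n)=G_n(\zeta)\Psi(x_n-)\quad(n\in B),
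\]
and denote the propagator by $M(\zeta;x',x)$. Fix the solution which equals $(e^{i\zeta x},0)^\top$ for large $x$, and define
\[
\rho(x)=\frac{v(x)}{u(x)},\qquad\rho_0(\zeta)=\rho(0),\qquad
\delta(\zeta)=\frac{2y|\rho_0'(\zeta)|}{1-|\rho_0(\zeta)|^2}.
\]
For $y=0$ we have $|\rho_0|=|b_B/a_B|<1$, so $\log\|G_B\|=\operatorname{artanh}|\rho_0|$.

\begin{lemma}\label{hyper}
We have $|\rho(x)|<1$. With $p,a$ as in Theorem \ref{rudin},
\[
\int_0^1\|\delta(\cdot+iy)\|_{L^{2p}(J_1)}^2\frac{dy}y\le Ca^2,\qquad
\|\rho_0(\cdot+i)\|_{L^p(J_1)}\le Ca .
\]
\end{lemma}

\begin{proof}
Put $I_0=[0,2]$ and $B_l=\{n\in B:x_n\in I_l\}$. Let $Q_l=Q_{B_l}(k)$, with $Q_l=0$ if $B_l$ is empty. By Lemma \ref{Q},
\begin{equation}\label{sumQ}
\sum_l\|Q_l\|_{L^{2p}(J_1)}\le Ca^2 .
\end{equation}
Let $y>0$, and define $j\ge0$ by $2^{-j-1}<y\le2^{-j}$.

\emph{Step 1: a bound for $\delta$ in terms of $\rho$.} Let $w=|u|^2+|v|^2$ and $F=|u|^2-|v|^2$. Between jumps, $F'=-2yw$. The matrix $G_n(k)$ preserves $F$, and $G_n(\zeta)-G_n(k)=O(y|d_n|)$. So the jump of $F$ at $x_n$ is $O(y|d_n|w(x_n))$. Also $w\asymp w(x_n)$ on $[x_n-1,x_n+1]$. Since $c_0$ is small and $F(\infty)=0$,
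\begin{equation}\label{flux}
w(x)\ge F(x)\ge y\int_x^\infty w>0 .
\end{equation}
Hence $|\rho|<1$. Moreover, the probability measure $\nu=w\,dx/\int_0^\infty w$ satisfies
\begin{equation}\label{tail}
\nu([x,\infty))\le e^{-yx}.
\end{equation}

The function $u\,\partial_\zeta v-v\,\partial_\zeta u$ vanishes for large $x$. Its derivative between jumps is $-2iuv$, and its jumps are $O(|d_n|w(x_n))$. At $x=0$ it equals $u(0)^2\rho_0'$. By \eqref{flux},
\begin{equation}\label{del}
\delta\le C\sum_{i\ge0}\nu(I_i)\Big(\sup_{I_i}|\rho|+\eps_{B_i}\Big)\le C .
\end{equation}

\emph{Step 2: comparison with real energy.} Suppose that the jumps in $(x,x']$ are indexed by a block $B'$, possibly empty, with $s=s_{B'}(k)\le1$. For $t\in[x,x']$, the matrix $M(k;t,x)$ is within $O(s)$ of a diagonal unitary matrix. Therefore $Z(t)=M(k;t,x)^{-1}M(\zeta;t,x)$ satisfies
\[
Z'=-y(\sigma_3+O(s))Z,\qquad Z(x_n)=(I+O(y|d_n|))Z(x_n-).
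\]
This gives
\begin{equation}\label{norm}
\log\|M(\zeta;x',x)\|\le s+Cy(x'-x+\#B').
\end{equation}
If also $y(x'-x)\le1$, then $y\sum_{B'}|d_n|\le2\eps_{B'}$ by the Cauchy--Schwarz inequality. Duhamel's formula then gives
\begin{equation}\label{diag}
M(\zeta;x',x)=\diag(\lambda,\lambda^{-1})+O(s+\eps_{B'}),\qquad|\lambda|=e^{-y(x'-x)}.
\end{equation}

We deduce that for all $x<x'$ in the closure of $I_l$,
\begin{equation}\label{rec}
|\rho(x)|\le e^{-2y(x'-x)}|\rho(x')|+CQ_l^{1/2}.
\end{equation}
Since $|\rho|<1$, only small $Q_l$ need be considered, and then $s_{B_l}+\eps_{B_l}\le2Q_l^{1/2}$. If $y(x'-x)\le1$, \eqref{rec} follows from \eqref{diag}. Otherwise, cut $(x,x']$ into pieces of length between $1/(2y)$ and $1/y$, and sum a geometric series. Iterating \eqref{rec} over $l$ yields
\begin{equation}\label{rho}
\sup_{I_i}|\rho|\le C\Big(Q_i^{1/2}+Q_{i+1}^{1/2}+\sum_{l\ge i+2}\min(1,2^{j-l})Q_l^{1/2}\Big).
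\end{equation}
For $y=1$ and $i=0$, this and \eqref{sumQ} give the asserted bound on $\rho_0(\cdot+i)$.

\emph{Step 3: localization of $\nu$.} Let
\[
Q_j^*=\max_{0\le i\le j}\frac1{j-i+1}\sum_{l=i}^jQ_l .
\]
We claim that $Q_j^*\le1/20$ implies
\begin{equation}\label{nu}
\nu(I_i)\le C2^{-|i-j|/2}\qquad\text{for all }i.
\end{equation}
For $i\ge j$ this follows from \eqref{tail}. Let $i<j$, $x\in I_i$, and $x'\in I_j$. Cut $(x,x']$ according to the partitions of $B_i,\dots,B_j$ in Lemma \ref{Q}(ii), and apply \eqref{norm} to each piece. Since $yx'\le2$,
\[
\log\|M(\zeta;x',x)\|\le\sum_{l=i}^j\Big(\frac1{20}+Q_l\Big)+C\le\frac{j-i}{10}+C .
\]
As $\det M=1$, the inverse has the same norm. Hence $w(x)\le Ce^{(j-i)/5}w(x')$, and $\nu(I_i)\le C2^{i-j}e^{(j-i)/5}$. This proves \eqref{nu}, because $e^{1/5}<\sqrt2$.

If $Q_j^*\le1/20$, insert \eqref{rho} and \eqref{nu} into \eqref{del}. Otherwise use $\delta\le C$. In both cases,
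\begin{equation}\label{point}
\delta(k+iy)\le C\sum_l2^{-|l-j|/2}Q_l^{1/2}+C\min(1,Q_j^*).
\end{equation}

\emph{Step 4: summation over $j$.} By Young's inequality and \eqref{sumQ}, the squared $L^{2p}(J_1)$ norms of the first term in \eqref{point} sum to at most $Ca^2$. For the second term we use the weak type vector-valued maximal inequality of Fefferman--Stein \cite{FS}, in the variable $l$ and with values in $L^{2p}(J_1)$:
\[
\#\{j:\|Q_j^*\|_{2p}>t\}\le\frac Ct\sum_l\|Q_l\|_{2p}.
\]
Its constant is uniform for exponents at least $2$; see \cite[Theorem 5.6.6]{Gr}. The form stated here follows from the usual one by approximation with step functions. Consequently,
\[
\sum_j\min(1,\|Q_j^*\|_{2p})^2=\int_0^12t\,\#\{j:\|Q_j^*\|_{2p}>t\}\,dt\le Ca^2 .
\]
Since $\|\min(1,Q_j^*)\|_{2p}\le C\min(1,\|Q_j^*\|_{2p})$, the lemma follows.
\end{proof}

To return to the real axis we use an elementary inequality.

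\begin{lemma}\label{green}
Let $U(k,y)$ be a real, compactly supported $C^2$ function on the closed upper half-plane, and let $p\ge4$ be even. With norms taken in $k$, put
\[
\mathcal A^2=\int_0^\infty\|\nabla U(\cdot,y)\|_p^2\,y\,dy,\qquad
\mathcal B=\int_0^\infty\|\nabla^2U(\cdot,y)\|_p\,y\,dy,
\]
where $\nabla^2$ is the Laplacian. Then $\|U(\cdot,0)\|_p\le\sqrt{2p}\,\mathcal A+2\mathcal B$.
\end{lemma}

\begin{proof}
Let $\Phi(y)=\int U^pdk$. By H\"older's inequality,
\[
\Phi''=\int\nabla^2(U^p)\,dk\le g:=p\,\Phi^{1-1/p}\|\nabla^2U\|_p+p^2\Phi^{1-2/p}\|\nabla U\|_p^2 .
\]
For $\epsilon>0$ let $Z(y)=\epsilon+\int_y^\infty tg(t)\,dt$. Then $\Phi(y)=\int_y^\infty(t-y)\Phi''(t)\,dt\le Z(y)$. Hence
\[
-(Z^{2/p})'\le2y\big(Z(0)^{1/p}\|\nabla^2U\|_p+p\|\nabla U\|_p^2\big).
\]
Integration gives $Z(0)^{2/p}\le\epsilon^{2/p}+2\mathcal BZ(0)^{1/p}+2p\mathcal A^2$. Solve this quadratic inequality and let $\epsilon\to0$.
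\end{proof}

\begin{proof}[Proof of Theorem \ref{rudin}]
For $\beta\in\{\pm1,\pm i\}$ let
\[
L_\beta=\log\Re\frac{\beta+\rho_0}{\beta-\rho_0}=\log\frac{1-|\rho_0|^2}{|\beta-\rho_0|^2}.
\]
This function is smooth up to $y=0$. It is the logarithm of a positive harmonic function, and direct computation gives
\[
|\nabla L_\beta|=\delta/y,\qquad\nabla^2L_\beta=-\delta^2/y^2 .
\]
There are no jumps in $[0,2]$, so $|\rho_0|\le e^{-4}$ at $y=1$. Thus $|L_\beta|\le C|\rho_0|$ there. Integrating down from $y=1$ and using Lemma \ref{hyper}, we get
\[
\|L_\beta(\cdot+iy)\|_{L^p(J_1)}\le Ca(1+|\log y|).
\]
Let $U=\chi(k)\eta(y)L_\beta$, with the cutoffs from the proof of Lemma \ref{area}. Then
\begin{align*}
\|\nabla U\|_p&\le C\big(y^{-1}\|\delta\|_{2p}+a(1+|\log y|)\big),\\
\|\nabla^2U\|_p&\le C\big(y^{-2}\|\delta\|_{2p}^2+y^{-1}\|\delta\|_{2p}+a(1+|\log y|)\big).
\end{align*}
Lemma \ref{hyper} gives $\mathcal A\le Ca$ and $\mathcal B\le C(a+a^2)$. By Lemma \ref{green}, $\|L_\beta\|_{L^p(J)}\le C(\sqrt p\,a+a^2)$.

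For each real $k$, one of the four values of $\beta$ has $|\beta-\rho_0|^2\ge1+|\rho_0|$. For that value, $-L_\beta\ge-\log(1-|\rho_0|)\ge\log\|G_B\|$. Therefore
\[
\big\|\log\|G_B\|\big\|_{L^p(J)}\le C(\sqrt p\,a+a^2).
\]
Apply this to every block in every $\cT_m$, and use $\log\|G_n\|\le C|d_n|$. By \eqref{chain},
\[
\|s_B\|_{L^p(J)}\le C\sum_{m\ge0}2^{m/p}\big(2^{-m/2}\sqrt p\,a+2^{-m}a^2\big)\le C(\sqrt p\,a+a^2).\qedhere
\]
\end{proof}

\section{Spectral types and sharpness of the conditions}

In this section constants may also depend on the potential.

\subsection{Purely absolutely continuous spectrum}

We pass from Lebesgue measure to $\mu^\alpha$ by a standard Christoffel function argument.

\begin{lemma}\label{cover}
Let $\cI\subset(0,\infty)$ be a compact interval. There are $c,C,L_0>0$ with the following property. Suppose that $E\in\cI$, $L\ge L_0$, and $\|T(E;x)\|\le R$ on $[0,L]$. Put $\eta=c/(R^4L)$ and $I=(E-\eta,E+\eta)$. Then $\mu^\alpha(I)\le CR^6|I|$, and
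\[
\tfrac12\|T(E;x)\|\le\|T(E';x)\|\le2\|T(E;x)\|,\qquad E'\in I,\ 0\le x\le L .
\]
\end{lemma}

\begin{proof}
Variation of parameters and Gronwall's inequality give
\[
\|T(E;x)^{-1}T(E';x)-\mathrm{Id}\|\le e^{\eta R^2L}-1\le2cR^{-2}.
\]
This proves the last assertion, and shows that $|\phi_{E'}-\phi_E|\le2c/R$ on $[0,L]$.

The vector $(\phi_E^{[1]},\phi_E)$ has norm at least $1/R$ on $[0,L]$. Since the gaps tend to infinity, for large $L$ a fixed proportion of $[0,L]$ is covered by disjoint intervals of length $\pi/\sqrt E$ on which $\sigma=\tau=0$. Hence $N:=\int_0^L\phi_E^2\ge c'L/R^2$. For small $c$ it follows that $\int_0^L\phi_E\phi_{E'}\ge N/2$ for $E'\in I$. Now (F3), applied to $\phi_E\chi_{[0,L]}$, gives $\mu^\alpha(I)\le4/N\le CR^6|I|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmac}]
By \eqref{osgood}, $\kappa$ is finite everywhere. Fix a compact interval $\cI\subset(0,\infty)$, and choose $J$ so that $\{k^2:k\in J\}$ contains $\cI$ in its interior. Increase $n_0$ so that $\sum_{n\ge n_0}d_n^2\le1$ and $x_{n_0}-\Delta\ge L_0$. Let
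\[
\cE=\Big\{E\in\cI:\sup_x\|T(E;x)\|=\infty\Big\}.
\]
By Theorem \ref{rudin} and \eqref{TG}, $|\cE|=0$. So by (F2), $\mu^\alpha_{\rm ac}$ is equivalent to Lebesgue measure on $\cI$. By Lemma \ref{cover}, $\mu^\alpha$ has finite upper symmetric derivative at each point of $\cI\setminus\cE$. Its singular part therefore gives that set no weight. It remains to prove that $\mu^\alpha(\cE)=0$.

By Theorem \ref{rudin} and Chebyshev's inequality, there is $\theta>0$ such that for all even $p\ge4$ and all intervals $B$ of integers $\ge n_0$,
\begin{equation}\label{LD}
\eps_B^2\le\frac{\theta p}{\kappa(24p)^2}\quad\Longrightarrow\quad
|\{k\in J:s_B(k)>p/100\}|\le e^{-p}.
\end{equation}
Put $m_i=\theta2^i/\kappa(24\cdot2^i)^2$ and $R_i=\exp(2^i/25)$. By \eqref{osgood} and monotonicity, $\sum m_i=\infty$.

Fix a large $i_0$. Divide $\{n\ge n_0\}$ into consecutive intervals $B_{i_0},B_{i_0+1},\dots$ as follows. Let $B_i$ be the shortest initial segment of the remaining indices with $\eps_{B_i}^2>m_i$. If there is none, let $B_i$ consist of all remaining indices and stop. The process does stop, since $\sum m_i=\infty$ and $d\in\ell^2$. Let $B_i^\circ$ be $B_i$ without its largest element, if it has one. Then $\eps_{B_i^\circ}^2\le m_i$. Put $\xi_{i-1}=x_{\min B_i}-\Delta$, and put $\xi_i=\infty$ for the last $i$. The point $\xi_{i_0-1}$ does not depend on $i_0$. So for large $i_0$ we have $\|T(E;x)\|\le R_{i_0-1}$ for all $E\in\cI$ and $x\le\xi_{i_0-1}$.

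For $E\in\cE$ there is a least $i\ge i_0$ such that $\|T(E;x)\|>R_i$ for some $x\le\xi_i$. Let $\cE_i$ be the set of $E$ with a given value of $i$. For $E\in\cE_i$, let $L$ be the first point with $\|T(E;L)\|=R_i$. Then $\xi_{i-1}<L\le\xi_i$. Let $I_E$ be the interval given by Lemma \ref{cover} with $R=R_i$. For $k^2\in I_E$ we have $k\in J$ and
\[
\|T(k^2;L,\xi_{i-1})\|\ge\frac{R_i}{4R_{i-1}}=\frac14\exp(2^i/50).
\]
By \eqref{TG}, this implies $s_{B_i^\circ}(k)\ge2^i/50-C>2^i/100$, provided $i_0$ is large. By \eqref{LD} with $p=2^i$, the open set $O_i=\bigcup_{E\in\cE_i}I_E$ has $|O_i|\le Ce^{-2^i}$.

Each compact subset of $O_i$ is covered by finitely many of the $I_E$ with overlap at most two. Hence $\mu^\alpha(O_i)\le CR_i^6|O_i|$, and
\[
\mu^\alpha(\cE)\le C\sum_{i\ge i_0}\exp\Big(\frac6{25}2^i-2^i\Big).
\]
The constant does not depend on $i_0$. Letting $i_0\to\infty$ completes the proof.
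\end{proof}

\subsection{Purely singular continuous spectrum}

We first show that distant parts of the potential become transparent on the a.c.\ spectrum. The argument combines ideas of Breimesser--Pearson \cite{BP} (see also \cite{Re2}) and Khrushchev \cite{Kh}. Let $m_+(x,z)=\psi^{[1]}(x)/\psi(x)$, where $\psi$ is the Weyl solution at $z\in\C_+$. Let $\Sigma$ be the set of $k\in J$ for which $m_+(0,k^2+i0)$ exists and lies in $\C_+$.

\begin{lemma}\label{transp}
If $B_j$ are blocks with $\min B_j\to\infty$, then $b_{B_j}\to0$ in measure on $\Sigma$.
\end{lemma}

\begin{proof}
Let $t_n=(x_{n-1}+x_n)/2$ and fix $w\in\C_+$. Put $m_-(x,z)=-\varphi^{[1]}(x)/\varphi(x)$, where $\varphi$ is the solution with $(\varphi^{[1]},\varphi)(0)=(\bar w,1)$. Every solution satisfies $(\Im\bar\varphi\varphi^{[1]})'=-|\varphi|^2\Im z$. It follows that both $m_\pm(x,\cdot)$ map $\C_+$ to $\C_+$.

Fix $z\in\C_+$ and let $\zeta=\sqrt z$ lie in the first quadrant. The quantities $\rho_\pm=(i\zeta-m_\pm)/(i\zeta+m_\pm)$ are bounded in $x$. In a gap they satisfy $\rho_\pm(x)=e^{2i\zeta L}\rho_\pm(x\pm L)$. Since the gaps grow, $m_\pm(t_n,z)\to i\sqrt z$.

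Let $\mathcal C(m)=(m-i)/(m+i)$ and
\[
F_n^\pm(z)=\mathcal C(m_\pm(t_n,z))-\mathcal C(i\sqrt z).
\]
These analytic functions are bounded by $2$ and tend to zero pointwise in $\C_+$. Poisson kernels span a dense subspace of $L^1(\R)$, so the boundary values of $F_n^+F_n^-$ tend to zero weak-$*$ in $L^\infty(\R)$.

Let $\cE\subset\{k^2:k\in\Sigma\}$ be a measurable set on which $m_+(0,E+i0)$ is within hyperbolic distance $\epsilon$ of $w$. The real matrix $T(E;t_n)$ acts as an isometry of $\C_+$. It maps these two points to $m_+(t_n,E+i0)$ and $-\overline{m_-(t_n,E)}$. Now $\mathcal C(-\bar m)=\overline{\mathcal C(m)}$, and $\mathcal C(i\sqrt E)$ is real. Thus $|F_n^+-\overline{F_n^-}|\le\epsilon$ on $\cE$, and
\[
\limsup_{n\to\infty}\int_\cE|F_n^+|^2dE\le2\epsilon|\cE| .
\]
The function $F_n^+$ does not depend on $w$. For each $\epsilon$, the set $\{k^2:k\in\Sigma\}$ is a countable disjoint union of such sets $\cE$. Hence $m_+(t_n,k^2+i0)\to ik$ in measure on $\Sigma$.

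This means that the ratio $\rho_+(t_n)=v(t_n)/u(t_n)$ for the Weyl solution tends to zero in measure on $\Sigma$. If $B=\{n,\dots,n'\}$, propagation from $t_n$ to $t_{n'+1}$ gives
\[
|b_B/a_B|\le|\rho_+(t_n)|+2|\rho_+(t_{n'+1})| .
\]
Since $|a_B|^2-|b_B|^2=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsc}]
(i) We may assume $8<p\le12$. First, $K(p)<\infty$. To see this, take a Schwartz function $h$ with $|h|\ge1$ on $[0,1]$ and with frequencies in $[-1,1]$. The function $F_l=h(t)\sum_{x_n\in I_l}c_ne^{2\pi itx_n}$ has frequencies in $[2^{l-1},2^{l+2}]$. By the Littlewood--Paley inequality,
\[
\Big\|\sum_{l\ge1}F_l\Big\|_{L^p(\R)}^2\le C\sum_l\|F_l\|_{L^p(\R)}^2\le C\kappa(p)^2\|c\|_{\ell^2}^2 .
\]
The finitely many $x_n\le2$ are harmless. So Proposition \ref{short} with $r=p/4$ gives, for all blocks,
\begin{equation}\label{L4}
\|f_B\|_{L^4(J)}+\|\Omega_B\|_{L^4(J)}\le C\eps_B .
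\end{equation}

By (F1) and (F2), it suffices to show that $|\Sigma|=0$ for every $J$. Suppose that $|\Sigma|>0$. Then $\liminf\int_\Sigma|\widehat W_n|^2dk>0$. Indeed, otherwise some weak limit point $W$ of the $W_n$ has $\widehat W=0$ a.e.\ on $\Sigma$. As $\widehat W$ is entire, $W=0$, contrary to Hypothesis \ref{hyp}. By Lemma \ref{bump}, it follows that $\int_\Sigma|\gamma_n|^2dk\ge cd_n^2$ for large $n$.

We now adapt Zygmund's argument for lacunary series. Fix a small $\eps>0$; the constants $c_i,C_i$ below do not depend on it. Since $d_n\to0$ and $d\notin\ell^2$, there are blocks $B_j$ with $\min B_j\to\infty$ and $\eps\le\eps_{B_j}\le2\eps$. Let $\chi$ be smooth and supported in the interior of $J$. By \eqref{gamma}, \eqref{D} and two integrations by parts,
\[
\Big|\int\chi\gamma_n\bar\gamma_m\,dk\Big|\le C_\chi\frac{|d_nd_m|}{|x_n-x_m|^2},\qquad m\ne n .
\]
Since the gaps tend to infinity, $|f_{B_j}|^2-\sum_{n\in B_j}|\gamma_n|^2\to0$ as distributions. By \eqref{L4}, it also tends to zero weakly in $L^2(J)$. Thus $\int_\Sigma|f_{B_j}|^2dk\ge c_2\eps^2$ for large $j$.

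By \eqref{L4} and the Cauchy--Schwarz inequality, $|f_{B_j}|\ge c_3\eps$ on a subset of $\Sigma$ of measure at least $2c_4$. By Chebyshev's inequality, $\Omega_{B_j}\le C_1\eps$ outside a set of measure $c_4$. If $\eps$ is small enough, \eqref{lin} gives
\[
|b_{B_j}|\ge c_3\eps-C_2\eps^3\ge c_3\eps/2
\]
on a subset of $\Sigma$ of measure at least $c_4$. This contradicts Lemma \ref{transp}.

(ii) Fix $E>0$. Since $d_n\to0$, \eqref{TG} gives $\|T(E;x)\|\le e^{o(n)}$ on $[0,x_n]$. This interval contains a gap of length at least $(x_n-x_1)/n-2\Delta$. Along a subsequence with $x_n\ge e^{cn}$, we get $\int_0^{x_n}\phi_E^2\ge e^{cn-o(n)}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The essential spectrum is given by (F1). Choose $p_j\to\infty$ with $K(p_j)^2\le Cp_j$. Since $\kappa\le K$, we have $\int_{p_j/2}^{p_j}\kappa(p)^{-2}dp\ge c$. So \eqref{osgood} holds, and Theorem \ref{thmac} gives (a).

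Let $N$ be the number of points of $X$ in $[0,e^{p_j}]$. Then $|\sum_{n\le N}e^{2\pi itx_n}|\ge N/2$ for $0\le t\le e^{-p_j}/6$. This gives $N\le CK(p_j)^2\le Cp_j$. Since $x_{N+1}>e^{p_j}$, we get $\limsup n^{-1}\log x_n>0$. Both parts of Theorem \ref{thmsc} now apply and give (b).
\end{proof}

\subsection{Sharpness of the conditions}

Embedded eigenvalues are produced by the usual device of placing each bump at a favorable phase.

\begin{lemma}\label{eig}
Let $\Delta,X$ be as in Hypothesis \ref{hyp}, fix $\alpha$, and put $k=\pi/\Delta$. Suppose that $0\le d_n\le1$, $d_n\to0$, and
\[
\sum_{m\le n}d_m\ge6\log x_{n+1}-C\qquad\text{for all }n.
\]
After replacing finitely many $d_n$ by zero, one can choose $t_n\in[0,\Delta)$ so that $k^2$ is an eigenvalue of $H^\alpha$ for the profiles $W_n=k\delta(\cdot-t_n)$.
\end{lemma}

\begin{proof}
Such profiles satisfy Hypothesis \ref{hyp}. Set $d_n=0$ until all later gaps exceed $2\Delta$, and choose the $t_n$ successively. Let $\phi=\phi_{k^2}$. The quantity $R^2=\phi^2+(\phi'/k)^2$ is constant between interactions. Under free motion, $[x_n,x_n+\Delta)$ contains a point where $\phi'/k=-\phi$. Place the $n$-th interaction there. Then $\phi'/k$ jumps by $d_n\phi$, so $R^2$ is multiplied by $1-d_n+d_n^2/2\le e^{-d_n/2}$. Hence $\int\phi^2\le C\sum x_{n+1}\cdot x_{n+1}^{-3}<\infty$.
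\end{proof}

\begin{proof}[Proof of Proposition \ref{obst}]
(i) Apply Lemma \ref{eig} with $d_n=\min(1,6\sup_{m\ge n}m^{-1}\log x_{m+1})$. For the second assertion, use $d_n=\min(1,C/(\sqrt n\log(n+1)))$ with large $C$.

(ii) Choose progressions $P_1,P_2,\dots$ in $X$, each to the right of the previous one, where $P_j$ has $j^8$ terms and difference $L_j\ge1$. Put $d_n=j^{-4}$ if $x_n\in P_j$, and $d_n=0$ otherwise. Then $d_n\to0$ and $d\notin\ell^2$.

By the Borel--Cantelli lemma, for a.e.\ $k>0$ we have $|\sin kL_j|\ge j^{-2}$ for all large $j$. Fix such a $k$. The matrix across one period of $P_j$ is $M=e^{ikL_j\sigma_3}(I+O(j^{-4}))\in\mathrm{SU}(1,1)$. Its trace is $2\cos\theta$, where $\sin^2\theta=(\Im M_{22})^2-|M_{21}|^2\ge j^{-4}/4$ for large $j$. So for all $m$,
\[
|(M^m)_{21}|=\Big|M_{21}\frac{\sin m\theta}{\sin\theta}\Big|\le Cj^{-2},
\]
and $\log\|M^m\|\le Cj^{-2}$. This is summable in $j$. Hence $T(k^2;\cdot)$ is bounded for a.e.\ $k$, and (F1), (F2) give the claim.
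\end{proof}

For Theorem \ref{sharp} we construct sets greedily. Call $Y\subset\mathbb Z$ \emph{$q$-independent} if each integer has, up to order, at most one representation as a sum of $q$ elements of $Y$, with repetitions allowed. Expanding the $q$-th power as in \cite{Ru} gives $K(Y,2q)^{2q}\le q!$. By the Cauchy--Schwarz inequality, a union $Y$ of $N$ such sets satisfies
\begin{equation}\label{union}
K(Y,2q)^2\le qN .
\end{equation}
Suppose that $Y$ is $q$-independent with $\#Y\le n$, and that $Y\cup\{y\}$ is not. Then for some $1\le m\le q$, the number $my$ is a difference of two sums of at most $q$ elements of $Y$. The number of such $y$ is therefore at most
\begin{equation}\label{forb}
q\binom{n+q}q^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Sufficiency is contained in Theorems \ref{main} and \ref{thmac}. For necessity put $\lambda=\omega^2$. Each interval $[p/2,p]$ with $p\ge2$ contains an integer $q$. It is thus enough to bound the squared $\Lambda(2q)$ constants of our examples by $C\lambda(q)$.

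(i) Suppose that $\lambda(q)/q\to\infty$. Start with an integer $x_1>\Delta$. Let $x_n$ be the least integer $\ge x_{n-1}+n$ such that $\{x_m:\lambda(q)<m\le n\}$ is $q$-independent for every $q$ with $\lambda(q)<n$. All these $q$ are $o(n)$, so by \eqref{forb} only $e^{o(n)}$ values are excluded. Hence $\log x_n=o(n)$. Treating the first $\lfloor\lambda(q)\rfloor$ points by the Cauchy--Schwarz inequality gives
\[
K(2q)\le\sqrt{\lambda(q)}+\sqrt q\le C\omega(q).
\]
Proposition \ref{obst}(i) now produces a positive eigenvalue. This is incompatible with both alternatives of Theorem \ref{main}.

(ii) Suppose that $\sum_q1/\lambda(q)<\infty$. By monotonicity, $\lambda(q)\ge cq$. Put
\[
N_j=\Big\lfloor\min_{1\le q\le j}\lambda(q)\,j^2/q^2\Big\rfloor ,
\]
the minimum being over integers. Since $q^2/\lambda(q)\le2\sum_{t\le q}t/\lambda(t)$,
\begin{equation}\label{Nj}
\sum_j\frac1{N_j}\le\sum_j\frac4{j^2}\sum_{t\le j}\frac t{\lambda(t)}\le C\sum_t\frac1{\lambda(t)}<\infty .
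\end{equation}

Fix $j$ and put $n_q=\lceil j^2/q\rceil$. Choose positive integers $y_1<\dots<y_{N_j}$ greedily, with $y_{i+1}\ge y_i+j$, so that for each $q\le j$ every string of at most $n_q$ consecutive terms is $q$-independent. We have
\[
\binom{n_q+q}q\le(3ej^2/q^2)^q\le C^j .
\]
So by \eqref{forb}, at most $C^j$ values are excluded at each step. Since $N_j\le\lambda(1)j^2$, it follows that $y_{N_j}\le\Gamma^j$ for a large power of two $\Gamma>\Delta+2$, independent of $j$. The set $Y_j=\{\Gamma^j+y_i\}$ lies in a single interval $I_l$. For $q\le j$, \eqref{union} gives
\[
K(Y_j,2q)^2\le q\lceil N_j/n_q\rceil\le q+N_jq^2/j^2\le C\lambda(q).
\]
For $q>j$ we have $K(Y_j,2q)^2\le N_j\le\lambda(j)\le\lambda(q)$.

Thus $X=\bigcup_jY_j$ has gaps tending to infinity and $\kappa(p)=O(\omega(p))$. For $x_n\in Y_j$ put $d_n=\min(1,6N_j^{-1}\log\Gamma)$. Then $d\in\ell^2$ by \eqref{Nj}. For $x_n\in Y_j$,
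\[
\sum_{m\le n}d_m\ge6j\log\Gamma-C\ge6\log x_{n+1}-C' .
\]
Lemma \ref{eig} gives a positive eigenvalue, so the conclusion of Theorem \ref{thmac} fails.
\end{proof}

\end{document}
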